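\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\mathbb P}
\newcommand{\parag}[1]{\par\smallbreak{\bf\em #1}}

\title{The height of random non-plane binary trees over its whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an asymptotic equivalent for the number of non-plane unlabelled binary trees with $n$ leaves and height $h$, for all possible heights $\log_2n\le h\le n-1$. The local theta law of Broutin and Flajolet is shown to hold for $n^{1/3}\ll h\ll n^{2/3}$, and both exponents are optimal. Two transitions occur among small heights, at $h\asymp n^{1/3}$ and at $2^h-n\asymp h$. They are described by the same function, an inverse Laplace transform attached to the parabolic map $y\mapsto(1+y^2)/2$. We also prove that the distance to the limit law has exact order $(\log n)/\sqrt n$, and we obtain the second term of the mean.
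\end{abstract}

\maketitle

\section*{\bf Introduction}

The trees of this paper are rooted, unlabelled and non-plane, and each node has zero or two children. Size is the number of leaves. We write $H_n$ for the height of a uniformly random tree of size $n$, so that $\log_2n\le H_n\le n-1$.

For \emph{plane} binary trees, the mean height was found by Flajolet and Odlyzko~\cite{FO82}. Flajolet, Gao, Odlyzko and Richmond~\cite{FGOR} proved a local theta law for $h/\sqrt n$ between constant multiples of $(\log n)^{-1/2}$ and $(\log n)^{1/2}$. They also gave an equivalent for $h$ proportional to $n$, and bounds for large and small heights. At the opposite end, Flajolet and Odlyzko~\cite{FO84} obtained an equivalent when $n/2^h$ stays in a compact subinterval of $(0,1)$. Wide gaps separate these three ranges. Small heights of plane trees with unrestricted degrees, whose generating functions are explicit, enter the recent work~\cite{ACMU}.

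In the non-plane case one must also deal with symmetries. Broutin and Flajolet~\cite{BF} proved that $H_n/\sqrt n$ obeys a theta law, centrally and locally. They extended it to a logarithmic zone of moderate deviations, and gave an upper bound for linear heights. Their proof points to a rate of convergence $O((\log n)^a/\sqrt n)$, and they suggested that $a=1$. Drmota and Gittenberger~\cite{DG} treated unlabelled trees with all degrees allowed. Probabilistic methods have produced scaling limits~\cite{MM,HM,PS} and sub-Gaussian tail bounds~\cite{PS}, but these do not give equivalents for small probabilities.

Here we determine $\Prob(H_n=h)$ up to a factor $1+o(1)$ with \emph{no restriction on $h$} (Theorem~\ref{whole}). To our knowledge, no such result was available even for plane binary trees. It yields the exact zone of validity of the theta law (Corollary~\ref{zone}). We also settle the rate of convergence (Theorem~\ref{rate}).

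The main step is to follow the generating functions of trees of bounded height \emph{beyond} the singularity, where the iteration passes slowly between two nearby fixed points and then escapes. Matching an entrance coordinate with an exit coordinate is the idea of the parabolic implosion of Douady, Lavaurs and Shishikura; see~\cite{Sh}. We prove the estimates we need directly, because our iteration is not autonomous. Fatou coordinates were recently applied to the deepest level of plane binary trees by Bodini, Genitrini and Nurligareev~\cite{BGN}. Our treatment of the escape builds on the method of~\cite{FO84}.

\section{\bf Generating functions and results}

\parag{Enumeration.}
Let $Y_n$ be the number of trees of size $n$, and $y(z)=\sum Y_nz^n$. The following facts go back to Otter~\cite{Ot}; see \cite[Lemma~1]{BF}. One has $y=z+\frac12y^2+\frac12y(z^2)$, that is,
\[
y=1-\delta,\qquad \delta^2=1-2z-y(z^2).
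\]
The radius of convergence is $\rho\doteq0.40270$, and $y(\rho)=1$. In the variable $t$ defined by $z=\rho e^{-t}$, the function $\delta^2$ is analytic at $0$. With $\lambda\doteq1.13003$,
\begin{equation}\label{otter}
\delta^2=\lambda^2t+O(t^2),\qquad Y_n=\frac{\lambda}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}\bigl(1+O(1/n)\bigr).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

\parag{Height.}
Let $y_h(z)$ count trees of height at most $h$. Put $e_h=y-y_h$ and $g_h=y_h-y_{h-1}=\sum_n g_{h,n}z^n$, so that $\Prob(H_n=h)=g_{h,n}/Y_n$. Nearly complete trees are best counted by the reversed polynomials $\tilde y_h(z)=z^{2^h}y_h(1/z)$. The \emph{direct} family $F_j=y_j$ and the \emph{reversed} family $F_j=\tilde y_j$ both satisfy
\begin{equation}\label{rec}
F_{j+1}(z)=z^{\nu_j}+\tfrac12F_j(z)^2+\tfrac12F_j(z^2).
\end{equation}
Here $\nu_j=1$ and $F_0=z$ in the direct case, while $\nu_j=2^{j+1}-1$ and $F_0=1$ in the reversed case.

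The theta law has tail and density
\[
\Theta(x)=\sum_{k\ge1}(k^2x^2-2)e^{-k^2x^2/4},\qquad \vartheta(x)=-\Theta'(x),
\]
and its mean is $2\sqrt\pi$. Poisson summation gives
\[
1-\Theta(x)=32\pi^{5/2}x^{-3}\sum_{k\ge1}k^2e^{-4\pi^2k^2/x^2}.
\]
Hence
\begin{equation}\label{tails}
\vartheta(x)\sim256\,\pi^{9/2}x^{-6}e^{-4\pi^2/x^2}\ \ (x\to0),\qquad
\vartheta(x)\sim\tfrac12x^3e^{-x^2/4}\ \ (x\to\infty).
\end{equation}

\parag{The transition function.}
We use one classical result from iteration theory, the existence and asymptotic form of the repelling Fatou coordinate (see \cite[Theorem~2]{DS}). Apply it to $y\mapsto(1+y^2)/2$ at $y=1$, invert the coordinate, and extend the inverse by its functional equation. This gives a unique entire function $\Psi$, real on the real line, such that
\begin{equation}\label{Psi}
\Psi(w+1)=\frac{1+\Psi(w)^2}2,\qquad \frac2{\Psi(w)-1}=-w-\log(-w)+o(1),
\end{equation}
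the second relation holding as $w\to\infty$ with $|\arg(-w)|\le3\pi/4$.

\begin{lemma}\label{psi}
There is a continuous function $\psi>0$ on $[0,\infty)$ such that
\[
\Psi(w)=1+\int_0^\infty\psi(s)e^{sw}\,ds\qquad(w\in\mathbb C).
\]
As $s\to0$, one has $\psi(s)=2-2s\log s+O(s)$.
\end{lemma}

\begin{proof}
Put $W=-w$. In each half-plane $\Re w\le C$, we have
\[
\Psi-1=2/W+2W^{-2}\log W+O(W^{-2})
\]
at infinity. Laplace inversion gives a continuous $\psi$ that decays faster than any exponential. The first two terms contribute $2-2s\log s+O(s)$. The remainder, integrated along $\Re W=1/s$, contributes $O(s)$. The functional equation becomes
\[
(e^s-1)\psi(s)=\tfrac12\int_0^s\psi(a)\psi(s-a)\,da,
\]
which shows that $\psi$ cannot have a first zero.
\end{proof}

\parag{Statement of the results.}
We need two constants and two further functions:
\[
\kappa=\lim_{j\to\infty}\Bigl(\frac2{e_j(\rho)}-\log\frac2{e_j(\rho)}-j\Bigr),\qquad
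\tilde\kappa=\frac{\pi^2}{16}-\frac32+\log\frac\pi{2\sqrt2},
\]
\[
G(\tau)=\lim_{j\to\infty}\frac{\log y_j(e^\tau)}{2^j}\ \ (\tau>\log\rho),\qquad
\Gamma(r)=\lim_{j\to\infty}\frac{g_j(r)}{y(r)^{j+1}}\ \ (0<r<\rho).
\]
We shall prove that these limits exist and that $\Gamma>0$. We shall also prove that $G$ is analytic, $G''>0$, and $G'$ has range $(0,1)$. The Euler numbers are defined by $\sum E_ka^k/k!=\sec a+\tan a$.

\begin{theorem}[Height over the whole range]\label{whole}
Let $n\to\infty$, and let $h=h(n)$ be an integer with $\log_2n\le h\le n-1$. Put
\[
m=2^h-n,\qquad x=\lambda h/\sqrt n,\qquad d=n-1-h.
\]
\begin{enumerate}
\item[(i)] Suppose $m=O(h)$. If $m=0$, then $g_{h,n}=1$. Otherwise, with $s=m/h$,
\[
g_{h,n}\sim\frac{E_{m-1}}{2\,(m-1)!}\,h^{m-1-s}e^{\tilde\kappa s}\psi(s).
\]
\item[(ii)] Suppose $m/h\to\infty$ and $n/h^3\to\infty$. With $\tau$ defined by $G'(\tau)=n/2^h$,
\[
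g_{h,n}\sim\frac{2\exp\bigl(2^hG(\tau)-n\tau\bigr)}{\sqrt{2\pi\,2^hG''(\tau)}}.
\]
\item[(iii)] Suppose $n=O(h^3)$ and $x\to0$. Then
\[
\Prob(H_n=h)\sim\frac\lambda{\sqrt n}\,\vartheta(x)\,R\Bigl(\frac{8\pi^2n}{\lambda^2h^3}\Bigr),\qquad
R(s)=e^{\kappa s}\,\frac{1-e^{-s}}{2s}\,\psi(s).
\]
\item[(iv)] Suppose $x\asymp1$. Then $\Prob(H_n=h)\sim\lambda n^{-1/2}\vartheta(x)$.
\item[(v)] Suppose $x\to\infty$. If $d$ is bounded, then $g_{h,n}\sim h^d/d!$. If $d\to\infty$, then
\[
g_{h,n}\sim\frac{\Gamma(r)\,y(r)^{h+1}r^{-n}}{\sqrt{2\pi h}\;\sigma(r)},
\]
where $(h+1)\,ry'(r)/y(r)=n$ and $\sigma(r)^2=(r\partial_r)^2\log y(r)$.
\end{enumerate}
\end{theorem}

Every sequence $h(n)$ has a subsequence that falls under one of these cases. Case (iv) is \cite[Theorem~2]{BF}, listed for completeness; it is sharpened in Theorem~\ref{rate}.

\begin{corollary}[Zone of the theta law]\label{zone}
The ratio of $\Prob(H_n=h)$ to $\lambda n^{-1/2}\vartheta(x)$ tends to $1$ whenever $n^{1/3}\ll h\ll n^{2/3}$. If $h\sim an^{1/3}$, it tends to $R(8\pi^2\lambda^{-2}a^{-3})$, which exceeds $1$ for all large $a$. If $h\sim an^{2/3}$, it tends to $\exp(-\lambda^4a^3/8)$.
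\end{corollary}

\begin{corollary}[Small heights]\label{small}
If $h-\log_2n\to\infty$ and $h=o(\sqrt{n/\log n})$, then
\[
\log\Prob(H_n=h)\sim-\frac{4\pi^2n}{\lambda^2(h-\log_2n)^2}.
\]
\end{corollary}

\begin{theorem}[Rate of convergence]\label{rate}
Uniformly for all integers $h\ge0$,
\[
\Prob(H_n=h)=\frac\lambda{\sqrt n}\,\vartheta\Bigl(\lambda\frac{h+\frac12\log n}{\sqrt n}\Bigr)
+O\Bigl(\frac1{n\,(1+h/\sqrt n)^5}\Bigr).
\]
Consequently $\mathbb E[H_n]=\frac2\lambda\sqrt{\pi n}-\frac12\log n+O(1)$, and
\[
\sup_{x>0}\Bigl|\Prob\Bigl(H_n\ge\frac{x\sqrt n}\lambda\Bigr)-\Theta(x)\Bigr|
=\frac{\lambda\max\vartheta}2\cdot\frac{\log n}{\sqrt n}+O\Bigl(\frac1{\sqrt n}\Bigr).
\]
\end{theorem}

\parag{Strategy.}
With $u_j=F_j-1$, both families take the form
\begin{equation}\label{gate}
u_{j+1}=u_j+\tfrac12(u_j^2-\delta^2)+\eta_j.
\end{equation}
In the direct case, $\delta$ is as above and $\eta_j=-\frac12e_j(z^2)$. In the reversed case, we put
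\[
\delta^2=-z^2,\qquad \eta_j=\tfrac12\bigl(u_j(z^2)-z^2\bigr)+z^{2^{j+1}-1}.
\]
Section~\ref{s:in} follows \eqref{gate} as $u_j$ approaches $0$, and Section~\ref{s:out} follows it as $u_j$ moves away. Section~\ref{s:main} shows that both families converge to $\Psi$ after rescaling. Coefficients are extracted in Section~\ref{s:coef}.

\section{\bf Approaching the fixed point}\label{s:in}

A tree of height greater than $j$ has more than $j$ leaves. Therefore
\begin{equation}\label{polya}
|e_j(z^2)|\le2^{-j}\qquad(|z|^2\le\rho/2),
\end{equation}
and this disc contains a neighbourhood of $\{|z|\le\rho\}$. The next lemma is essentially Lemma~3 and Proposition~1 of~\cite{BF}.

\begin{lemma}\label{away}
Every compact subset of $\{|z|\le\rho\}\setminus\{\rho\}$ has a neighbourhood on which $y$ is analytic, $|y|\le1-c$, and $e_h=O(e^{-ch})$.
\end{lemma}

\begin{proof}
By aperiodicity, $|2z+y(z^2)|<1$ and $|y|<1$ on the compact set. This gives the first two claims. On that set, $|e_j|\le e_j(\rho)\to0$. Fix a large $j$. By continuity, $e_j$ is small on a neighbourhood of the set. The inequality $|e_{j+1}|\le(|y|+|e_j|/2)|e_j|+2^{-j}$ then gives geometric decay there.
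\end{proof}

Near $\rho$ we compare \eqref{gate} with a differential equation. Let $S(T)$ solve $S''=\delta^2S/4$, normalized by $S'^2-\delta^2S^2/4=1$. Set
\[
U=-2S'/S,\qquad \Phi(T)=T-\log S(T).
\]
Then $U'=\frac12(U^2-\delta^2)=2/S^2$ and $\Phi'=1+U/2$.

\begin{lemma}[One step]\label{step}
Let $u_j=U(T)$, $\mu=|u_j|+|\delta|$ and $\beta=\eta_jS(T)^2/2$. If $\mu$ is smaller than an absolute constant and $|\beta|\le1$, then $u_{j+1}=U(T')$, where
\[
T'=T+1+\beta+O(\mu),\qquad \Phi(T')-\Phi(T)=1+\beta+O(\mu^2+\mu|\beta|).
\]
The logarithm is continued along $[T,T']$, and the implied constants are absolute.
\end{lemma}

\begin{proof}
For $|\omega|\le3$, the differential equation gives $S(T+\omega)/S(T)=1-u_j\omega/2+O(\mu^2)$. Integrating $U'=2/S^2$, we get
\[
U(T+\omega)-U(T)=U'(T)\bigl(\omega+u_j\omega^2/2+O(\mu^2)\bigr).
\]
We want this to equal $bU'(T)$, with $b=1+\beta$. Rouch\'e's theorem gives a unique solution, and it satisfies $\omega=b-u_jb^2/2+O(\mu^2)$. The increment of $\Phi$ is
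\[
\omega+u_j\omega/2+O(\mu^2)=b-u_jb\beta/2+O(\mu^2).\qedhere
\]
\end{proof}

For the direct family, take $S(T)=(2/\delta)\sinh(\delta T/2)$, so that $U(T)=-\delta\coth(\delta T/2)$. Both are even in $\delta$, and we choose $\Re\delta\ge0$. Define
\[
\mathcal D_h=\{t:\ |t|\le t_0,\text{ and either }|\arg t|\le\pi-\gamma\text{ or }\lambda^2h^2|t|\le16\},
\]
\[
\hat g_h(t)=\frac{\lambda^2t}{2\sinh^2\bigl(\lambda(h+\log h)\sqrt t/2\bigr)}.
\]

\begin{proposition}[Entrance]\label{in}
The limit $\kappa$ exists. Given $\gamma\in(0,\pi/2)$, the following holds for $t_0$ small, $h$ large and $t\in\mathcal D_h$. One has $u_h=U(T_h)$, where
\[
T_h=h+\log h+O(1+h\sqrt{|t|}),
\]
and $\Phi(T_h)-h\to\kappa$ as $h\to\infty$ with $ht\to0$. Moreover, $u_h=O(1/h+\sqrt{|t|})$ and
\begin{equation}\label{gh}
g_h=\hat g_h(t)+O\bigl(h^{-3}e^{-ch\sqrt{|t|}}\bigr),\qquad \hat g_h(t)=O\bigl(h^{-2}e^{-ch\sqrt{|t|}}\bigr).
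\end{equation}
\end{proposition}

\begin{proof}
Choose $c_1$ and $t_0$ small. Then, for $1\le j\le h$ and $|T-j|\le2c_1j$, the point $\zeta=\delta T$ lies in
\[
\{|\zeta|\le5\}\cup\{|\arg\zeta|\le\pi/2-\gamma/4\}.
\]
This set is star-shaped and stays away from the nonzero zeros of $\sinh(\zeta/2)$. For such $T$ we therefore have
\begin{equation}\label{apriori}
\begin{gathered}
|U(T)|\le C(1/j+|\delta|),\qquad cje^{cj|\delta|}\le|S(T)|\le Cje^{j|\delta|},\\
\log S(T)=\log j+O(1+j|\delta|).
\end{gathered}
\end{equation}

At $t=0$ we have $U(T)=-2/T$, so we put $T_j=2/e_j(\rho)$. The recurrence reads
\[
e_{j+1}(\rho)=e_j(\rho)-\tfrac12e_j(\rho)^2+\tfrac12e_j(\rho^2).
\]
Dropping the last term gives $e_j(\rho)\ge c/j$. Then \eqref{polya} gives $T_{j+1}-T_j\to1$.

Fix a large $j_0$. For small $t$, the implicit function theorem provides $T_{j_0}$ with $U(T_{j_0})=u_{j_0}$ and $|T_{j_0}-j_0|\le c_1j_0$. Suppose that $|T_j-j|\le c_1j$ for some $j_0\le j<h$. By \eqref{polya} and \eqref{apriori}, Lemma~\ref{step} applies with $\mu=O(1/j+|\delta|)$ and $\beta=O((2/3)^j)$. It gives $|T_{j+1}-T_j-1|\le c_1$, provided $j_0$ is large and $t_0$ is small. So the induction continues up to $h$.

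The lemma also shows that $A_j(t)=\Phi(T_j)-j$ satisfies
\[
A_{j+1}(t)-A_j(t)=O(j^{-2}+|t|).
\]
Thus $\kappa=\lim A_j(0)$ exists, and $A_h(t)=A_J(t)+O(1/J+h|t|)$ for $j_0\le J\le h$. For fixed $J$, the function $A_J$ is continuous at $0$. This proves the statement on $\Phi(T_h)$. Together with \eqref{apriori}, it also proves the estimates of $T_h$ and $u_h$.

Finally, $g_h=2/S(T_{h-1})^2+O(2^{-h})$. On the disc $|T-h|\le2c_1h$, the derivative $(S^{-2})'=US^{-2}$ is $O(h^{-3}e^{-ch|\delta|})$. Replacing $T_{h-1}$ by $h+\log h$ therefore costs no more than the error in \eqref{gh}, after decreasing $c$. Replacing $\delta$ by $\lambda\sqrt t=\delta(1+O(t))$ costs $O(h^{-1}|t|^{3/2}e^{-ch|\delta|})$, which is also admissible.
\end{proof}

\section{\bf Leaving the fixed point}\label{s:out}

Write $\delta^2=-\epsilon^2$. We now measure time backwards from a pole of $U$, using a variable $X=\mathrm{const}-T$. Thus
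\[
S=\frac2\epsilon\sin\frac{\epsilon X}2,\qquad U=\epsilon\cot\frac{\epsilon X}2,\qquad
\Xi(X):=X+\log S=\mathrm{const}-\Phi.
\]
For $|\epsilon X|\le6$, we write $\log S=\log X+\log(S/X)$, where the second term is analytic and vanishes at $X=0$.

\begin{lemma}[Exit]\label{out}
Given $\gamma,C_0>0$, there is $K$ with the following property. Let \eqref{gate} hold for $j_1\le j<h$, with $|\epsilon|\le1/K$ and $|\eta_j|\le C_0|\epsilon|^3$. Let $u_{j_1}=\epsilon\cot(\epsilon X_{j_1}/2)$, where $\gamma\le|\epsilon X_{j_1}|\le4$. Using the principal value of $\log X_{j_1}$, set
\[
Z_j=\Xi(X_{j_1})-(j-j_1),\qquad Z=Z_h.
\]
Assume that $|Z|\ge K$ and that
\begin{equation}\label{cone}
\gamma(|Z|+h-j)\le|Z_j|\le4/|\epsilon|\qquad(j_1\le j\le h).
\end{equation}
Then $u_j=\epsilon\cot(\epsilon X_j/2)$ for $j_1\le j\le h$, where
\[
X_j=Z_j+O(\log|Z_j|),\qquad \Xi(X_j)=Z_j-\sum_{i=j_1}^{j-1}\beta_i+O(1/|Z_j|).
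\]
Here $\beta_i=2\eta_i\epsilon^{-2}\sin^2(\epsilon X_i/2)$, and the logarithm is continued along the sequence. In particular, $u_j=O(1/|Z_j|)$.
\end{lemma}

\begin{proof}
By \eqref{cone}, $h-j_1=O(1/|\epsilon|)$. We prove by induction that $|X_i-Z_i|\le|Z_i|/4$. This holds at $i=j_1$ when $K$ is large.

Suppose it holds for all $i<j$. For these $i$ we have $|\epsilon X_i|\le5$, so Lemma~\ref{step} applies with $\mu=O(1/|Z_i|)$ and $\beta_i=O(|\epsilon|)$. It gives $X_{i+1}=X_i+O(1)$ and
\[
\Xi(X_{i+1})=\Xi(X_i)-1-\beta_i+O(|Z_i|^{-2}).
\]
By \eqref{cone}, the error terms sum to $O(1/(|Z|+h-j))=O(1/|Z_j|)$. The $\beta_i$ sum to $O(1)$. The points $Z_i$ lie on a segment that avoids $0$, so the argument of $X_i$ stays bounded. Hence $\Xi(X_j)=X_j+O(\log|Z_j|)$, and $X_j=Z_j+O(\log|Z_j|)$. For large $K$, this completes the induction.
\end{proof}

For the reversed family, the terms $\eta_j$ are not exponentially small, and they will contribute to $\tilde\kappa$.

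\begin{lemma}\label{rev}
For the reversed family, $u_1=z$ and $\eta_1=z^3$. If $z\to0$, $j\ge2$ and $j|z|=O(1)$, then $\eta_j=\frac12jz^4+O(|z|^4)$. For fixed $m\ge1$,
\[
[z^m]\tilde y_j\sim\frac{E_{m-1}}{(m-1)!}\,j^{m-1}\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
The recurrence is $u_{j+1}=u_j+\frac12u_j^2+\frac12u_j(z^2)+z^{2^{j+1}-1}$, with $u_0=0$. By induction,
\[
u_j(r)\le r+4(j-1)r^2\le2r\qquad\bigl(j\ge1,\ 0\le r\le1/(4j)\bigr).
\]
Hence $0\le[z^m]u_j\le2(4j)^{m-1}$. The first two coefficients are $1$ and $j-1$. So
\[
u_j(z^2)=z^2+(j-1)z^4+O(j^2|z|^6),
\]
which gives the estimate of $\eta_j$.

Induction on $m$ gives $[z^m]u_j\sim c_mj^{m-1}$, where $c_1=c_2=1$ and $(m-1)c_m=\frac12\sum_{0<i<m}c_ic_{m-i}$ for $m\ge3$. The series $E(a)=\sum c_ma^{m-1}$ thus solves $E'=(1+E^2)/2$ with $E(0)=1$. It is therefore $\sec a+\tan a$.
\end{proof}

\section{\bf Approximation in the two transition windows}\label{s:main}

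Define a radius $r_h$ and a scale $B_h$ for each family:
\[
\begin{array}{lll}
\text{direct:}&B_h=\dfrac{\lambda^2h^3}{8\pi^2},&r_h=\rho\exp\Bigl(\dfrac{4\pi^2}{\lambda^2h^2}-\dfrac\kappa{B_h}\Bigr);\\[3mm]
\text{reversed:}&B_h=h,&r_h=\dfrac\pi{2(h-\log h+\tilde\kappa)}.
\end{array}
\]
Throughout this section, $z=r_he^{w/B_h}$ and $f_h(w)=F_h(z)$. We put $q_h(w)=g_h(z)$ in the direct case, and $q_h(w)=f_h'(w)$ in the reversed case.

\begin{proposition}\label{window}
The following hold for both families as $h\to\infty$.
\begin{enumerate}
\item[(a)] $f_h\to\Psi$ locally uniformly in $\mathbb C$. In the direct case, $q_h(w)\to\Psi(w)-\Psi(w-1)$ locally uniformly.
\item[(b)] If $-o(h)\le\Re w\le O(1)$ and $|\Im w|\le\pi B_h$, then $q_h(w)=O((1+|w|)^{-2})$. If moreover $|w|\to\infty$ and $w=o(h)$, then $q_h(w)\sim2/w^2$.
\item[(c)] For bounded real $w_0$, one has $\int_{-\pi B_h}^{\pi B_h}|f_h'(w_0+iv)|\,dv=O(1)$. There is a constant $V$ such that $|f_h(w_0+iv)|\le2$ for $V\le|v|\le\pi B_h$.
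\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_2$ be a small constant. We first compute the quantity $Z$ of Lemma~\ref{out}.

\emph{Direct family.} Let $|w|\le c_2h$. By \eqref{otter}, we may choose the sign of $\epsilon$ so that
\[
P:=\frac{2\pi}\epsilon=h\Bigl(1+\frac{2(w-\kappa)}h\Bigr)^{-1/2}+O(1/h)=h+\kappa-w+O\Bigl(\frac{1+|w|^2}h\Bigr).
\]
Take $j_1=\lfloor h/2\rfloor$. Then $t\in\mathcal D_{j_1}$, so Proposition~\ref{in} applies at time $j_1$. Put $X_{j_1}=P-T_{j_1}$. Then $\epsilon X_{j_1}$ is close to $\pi$, and
\[
\Xi(X_{j_1})=P-\Phi(T_{j_1})=P-j_1-\kappa+o(1).
\]
Hence
\begin{equation}\label{Zd}
Z=-w+O(|w|^2/h)+o(1).
\end{equation}
By \eqref{polya}, the $\eta_j$ and $\beta_j$ with $j\ge j_1$ are exponentially small in $h$.

\emph{Reversed family.} Let $|\Re w|\le c_2h$ and $|\Im w|\le\pi h$. Take $\epsilon=z$, $j_1=1$ and $X_1=\pi/(2z)$. This is legitimate because $u_1=z=z\cot(\pi/4)$. Lemma~\ref{rev} gives $\eta_j=O(|z|^3)$. We find
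\begin{equation}\label{Zr}
\begin{aligned}
Z&=\frac\pi{2z}+\log\frac{\sqrt2}z-h+1\\
&=(h-\log h+\tilde\kappa)(e^{-w/h}-1)+\frac{\pi^2}{16}-\frac12-\frac wh+o(1).
\end{aligned}
\end{equation}

\emph{Proof of \textup{(a)}.} Fix a real $w$ and a large integer $N$. Apply Lemma~\ref{out} with final time $h-N$; all the quantities involved are real. In the reversed case, $zX_j=\pi/2-jz+o(1)$ uniformly in $j$. By Lemma~\ref{rev}, the $\beta_j$ then form a Riemann sum:
\[
\sum_{j<h-N}\beta_j\longrightarrow\int_0^{\pi/2}a\sin^2\Bigl(\frac\pi4-\frac a2\Bigr)\,da=\frac{\pi^2}{16}-\frac12.
\]
So in both cases $X=X_{h-N}$ satisfies
\[
X+\log X=N-w+O(1/N)+o(1),\qquad F_{h-N}(z)=1+2/X+o(1).
\]
By \eqref{Psi}, every limit point of $F_{h-N}(z)$ has the form $\Psi(w-N+\omega)$, where $|\omega|$ is bounded by a quantity that tends to $0$ as $N\to\infty$. Each of the remaining $N$ steps applies the map $y\mapsto(1+y^2)/2$, up to $o(1)$. Letting $h\to\infty$ and then $N\to\infty$, we obtain
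\[
F_h(z)\to\Psi(w),\qquad F_{h-1}(z)\to\Psi(w-1).
\]
Since the coefficients are nonnegative, $|f_h(w)|\le f_h(\Re w)$, and similarly for $F_{h-1}$. Vitali's theorem extends the convergence to complex $w$.

\emph{Proof of \textup{(b)} and \textup{(c)}: the inner zone.} Bounded $w$ are covered by (a). Let $K'\le|w|\le c_2h$ and $|\arg(-w)|\le2\pi/3$, with $K'$ large. By \eqref{Zd} and \eqref{Zr}, we have $|Z|\asymp|w|$ and $|\arg Z|\le3\pi/4$, and \eqref{cone} holds. Lemma~\ref{out} shows that $u_h$ and $u_{h-1}$ are $O(1/|w|)$. It also shows that both are equivalent to $-2/w$ when $|w|\to\infty$ with $w=o(h)$.

On the smaller zone $2K'\le|w|\le c_2h/2$, $|\arg(-w)|\le3\pi/5$, Cauchy's formula gives $f_h'=O(|w|^{-2})$, and $f_h'\sim2/w^2$ when $|w|\to\infty$ with $w=o(h)$. In the direct case, $g_h=\frac12u_{h-1}^2+O(h^{-2})$ obeys the same two estimates.

\emph{The outer zone.} It remains to treat $c_2h/4\le|\Im w|\le\pi B_h$, with $\Re w=o(h)$.

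In the reversed case, consider the larger set $|\Re w|\le c_2h$, $c_2h/8\le|\Im w|\le\pi h$. There $Z_j/h=e^{-w/h}-j/h+o(1)$ stays away from $0$, and $|zZ_j|\le\frac\pi2(1+e^{c_2})+o(1)<4$. Lemma~\ref{out} gives $u_h=O(1/h)$. By periodicity and Cauchy's formula, $f_h'=O(h^{-2})=O(|w|^{-2})$ in the outer zone.

In the direct case, $|t|\asymp|w|/h^3\ge c/h^2$ and $|\arg t|\le\pi-2\gamma$, for some fixed $\gamma>0$. If $|t|\le t_0/2$, Proposition~\ref{in} and Cauchy's formula give
\[
u_h=O(|t|^{1/2}),\qquad \frac{du_h}{dt}=O(|t|^{-1/2}),\qquad g_h=O(h^{-6}|t|^{-2})=O(|w|^{-2}).
\]
Here $|u_h|\le1$ if $t_0$ is small. If $|t|\ge t_0/2$, Lemma~\ref{away} shows that $|y_h|<1$, that $y_h'$ is bounded, and that $g_h$ is exponentially small. Since $|f_h'(w)\,dw|=|(du_h/dt)\,dt|$ and $|t|^{-1/2}$ is integrable, (b) and (c) follow.
\end{proof}

\section{\bf Coefficient estimates}\label{s:coef}

To prove an asymptotic equivalence along a sequence, it suffices to prove it along some subsequence of every subsequence. We use this freely.

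\subsection{The two windows: cases (i) and (iii)}
In case (iii), use the direct family and put $p=n$. In case (i), use the reversed family and put $p=m$; here $n>2^{h-1}$, so $g_{h,n}=[z^m]\tilde y_h$. Bounded $m$ is settled by Lemma~\ref{rev} and $\psi(0)=2$. So we assume $p\to\infty$.

In both cases $s=p/B_h$ is bounded, and $1/s=o(h)$. For real $w_0$, put
\[
I=\frac1{2\pi i}\int_{w_0-i\pi B_h}^{w_0+i\pi B_h}q_h(w)e^{-sw}\,dw.
\]
By Cauchy's formula, $I=B_hr_h^pg_{h,n}$ in the direct case, and $I=sB_hr_h^pg_{h,n}$ in the reversed case.

If $s$ has a positive limit, take $w_0=0$. Proposition~\ref{window}(a,b), dominated convergence and Lemma~\ref{psi} give
\begin{equation}\label{I}
I\sim(1-e^{-s})\psi(s)\quad\text{(direct)},\qquad I\sim s\psi(s)\quad\text{(reversed)}.
\end{equation}
If $s\to0$, take $w_0=-1/s$ and substitute $w=\omega/s$. Proposition~\ref{window}(b) and dominated convergence give
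\[
\frac Is\longrightarrow\frac1{2\pi i}\int_{-1-i\infty}^{-1+i\infty}\frac{2e^{-\omega}}{\omega^2}\,d\omega=2,
\]
so \eqref{I} holds again.

In the direct case, $r_h^{-n}=\rho^{-n}e^{-4\pi^2/x^2}e^{\kappa s}$ and $s/B_h=64\pi^4\lambda^2x^{-6}n^{-2}$. With \eqref{otter} and \eqref{tails}, this proves (iii). In the reversed case, $r_h^{-m}\sim(2h/\pi)^mh^{-s}e^{\tilde\kappa s}$. Since $E_{m-1}/(m-1)!\sim2(2/\pi)^m$, this proves (i). \qed

\subsection{Between the windows: case (ii)}\label{s:gauss}
Call a radius $r$ \emph{admissible} if $\rho<r\le1$ for the direct family, or $0<r\le1$ for the reversed family. At such a radius, $F_j(r)\to\infty$. For the direct family this is because $y(r)$ diverges. For the reversed family it follows from $F_1(r)>1$ and $F_{j+1}(r)\ge(1+F_j(r)^2)/2$. Write $G_F(\tau)=\lim2^{-j}\log F_j(e^\tau)$. This is $G(\tau)$ for the direct family and $\tau+G(-\tau)$ for the reversed one.

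\emph{Choice of a starting level.} Consider a convergent sequence of admissible radii $r$. All the estimates below are uniform along it.

If the limit is admissible (the \emph{interior case}), fix $k\ge1$ such that $F_k>128$ at the limit, and set $B=1$.

Otherwise $r$ tends to $\rho$ or to $0$ (the \emph{end case}). Fix $W$ with $\Psi(W)>128$. We have $B_{k+1}/B_k\to1$ and $B_k\log(r_k/r_{k+1})\to1$. So we can choose $k\to\infty$ such that $r=r_ke^{w_0/B_k}$ with $W\le w_0\le W+2$. Set $B=B_k$, and assume that $w_0$ converges.

In both cases, put $z=re^{w/B}$ and $\alpha_j(w)=\frac12F_{k+j}(z)$. Then:
\begin{enumerate}
\item[(P1)] $A=\alpha_0(0)$ is bounded and eventually at least $64$. The function $\alpha_0$ converges locally uniformly to the Laplace transform of a positive measure on $[0,\infty)$ that is not a point mass.
\item[(P2)] For each $a'>0$, one has $|\alpha_0(iv)|\le(1-c)A$ when $a'\le|v|\le\pi B$.
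\item[(P3)] $\int_{-\pi B}^{\pi B}|\alpha_0'(iv)|\,dv=O(1)$.
\end{enumerate}
In the interior case, these hold because $F_k$ is a fixed polynomial with two consecutive positive coefficients. In the end case, they follow from Proposition~\ref{window}(a,c) and $\psi>0$.

\emph{Doubly exponential growth.} By \eqref{rec},
\[
\alpha_{j+1}=\alpha_j^2+\xi_j,\qquad \xi_j=\tfrac12z^{\nu_{k+j}}+\tfrac14F_{k+j}(z^2).
\]
Since $r\le1$, we have $\xi_j(0)\le\frac12+\frac12\alpha_j(0)$. Hence
\[
A^{2^j}\le\alpha_j(0)\le(A+1)^{2^j}-1.
\]
For a small fixed $a>0$, it follows that
\begin{equation}\label{xi}
|\xi_j|\le(2A)^{2^j}\qquad(|z|\le re^a).
\end{equation}
Indeed, in the end case $|z|\le1$ and $|z|^2\le r$ on this disc. In the interior case, the bound at $w=0$ increases by a factor of at most $\exp(a2^{k+j+1})$, because $\deg F_{k+j}\le2^{k+j}$.

Decrease $a$ so that $|\alpha_0(w)-A|\le A/2$ for $|w|\le a$. On that disc, induction gives
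\[
|\alpha_j|\ge2(A/4)^{2^j},\qquad |\xi_j/\alpha_j^2|\le\tfrac14\,2^{-2^j}.
\]
The function $L=\log\alpha_0+\sum_{j\ge0}2^{-j-1}\log(1+\xi_j/\alpha_j^2)$ is therefore analytic and bounded there, and
\begin{equation}\label{L}
\alpha_j(w)=\exp\bigl(2^jL(w)+O(2^{-2^j})\bigr).
\end{equation}
In particular, $G_F$ exists and $L(w)=2^kG_F(\log r+w/B)$.

Put $\omega_j=\xi_j(0)/\alpha_{j+1}(0)\le2^{-2^j}$. Consider the law on $[0,\infty)$ with moment generating function $\alpha_j(w)/\alpha_j(0)$. The law of index $j+1$ is a mixture that gives weight $1-\omega_j$ to the convolution square of the law of index $j$. So the mean and the variance are each multiplied by at least $2(1-\omega_j)$ at every step. By (P1) and \eqref{L},
\begin{equation}\label{LL}
L'(0)\asymp1,\qquad L''(0)\asymp1.
\end{equation}
Thus $G$ is analytic and $G''>0$. In the end case, $G_F'(\log r)\asymp B2^{-k}\to0$. Applied to both families, this shows that $G'$ has range $(0,1)$.

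\emph{The minor arc.} Fix a small $a'>0$, and let $\mathcal M=\{v:a'\le|v|\le\pi B\}$. Put
\[
\varrho_j=\sup_{\mathcal M}\frac{|\alpha_j(iv)|}{\alpha_j(0)},\qquad
J_j=\int_{\mathcal M}\frac{|\alpha_j'(iv)|}{\alpha_j(0)}\,dv.
\]
Then $\varrho_{j+1}\le(1-\omega_j)\varrho_j^2+\omega_j$, which implies $1-\varrho_{j+1}\ge(1-\omega_j)(1-\varrho_j)$. By (P2), $\varrho_j\le1-c$ for all $j$, and therefore $\varrho_j\to0$ uniformly. The quantity $\varsigma_j=\varrho_j+2^{-2^{j-1}}$ satisfies $\varsigma_{j+1}\le2\varsigma_j^2$. Hence $\varrho_j=O(e^{-c2^j})$.

Cauchy's estimate in the variable $z$, applied to \eqref{xi}, gives $\int_{\mathcal M}|\xi_j'(iv)|\,dv\le C(2A)^{2^j}$. Consequently
\[
J_{j+1}\le2\varrho_jJ_j+C2^{-2^j}.
\]
By (P3), the $J_j$ are bounded. The same inequality then gives $J_j=O(e^{-c2^j})$.

\emph{The saddle point.} Let $\tau$ be as in (ii). If $\tau\le0$, use the direct family with $p=n$ and $r=e^\tau$. Otherwise use the reversed family with $p=m$ and $r=e^{-\tau}$. Put $j=h-k$ and $N=2^j$. The saddle point equation reads $p=BNL'(0)$.

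We claim that $j\to\infty$. This is clear in the interior case. In the end case, if $j$ were bounded above, \eqref{LL} would give
\[
n\asymp k^32^{h-k}=O(h^3)\qquad\text{or}\qquad m\asymp k2^{h-k}=O(h),
\]
contrary to the hypothesis.

Cauchy's formula for $zF_h'(z)$ gives
\begin{equation}\label{cauchy}
p\,r^p[z^p]F_h=\frac1\pi\int_{-\pi B}^{\pi B}\alpha_j'(iv)\,e^{-iNL'(0)v}\,dv.
\end{equation}
The minor arc contributes $O(e^{NL(0)-cN})$. For $|v|\le a'$, equations \eqref{L} and \eqref{LL} show that the integrand is
\[
N\bigl(L'(0)+O(|v|)+o(1)\bigr)\exp N\bigl(L(0)-\tfrac12L''(0)v^2+O(|v|^3)\bigr).
\]
Laplace's method yields
\[
[z^p]F_h\sim\frac{2e^{NL(0)}r^{-p}}{B\sqrt{2\pi NL''(0)}}.
\]
For either family, the left side is $[z^n]y_h$ and the right side is the expression in (ii).

It remains to see that $[z^n]y_{h-1}$ is negligible. At the reversed end it vanishes, since $n>2^{h-1}$. In the interior case it is at most
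\[
y_{h-1}(e^\tau)e^{-n\tau}=O\bigl(\exp(2^{h-1}G(\tau)-n\tau)\bigr),
\]
and $G(\tau)\ge c$. At the direct end, Cauchy's formula and the estimates above give $nr^n[z^n]y_{h-1}=O(N\alpha_{j-1}(0))$. Since $\alpha_{j-1}(0)\le A^{-N/2}\alpha_j(0)$, this is negligible compared with \eqref{cauchy}. Case (ii) is proved. \qed

\subsection{The central range: Theorem~\ref{rate} and case (iv)}
For bounded $h$, the probability vanishes when $n$ is large, and the theta term is negligible. So let $h$ be large. Use Proposition~\ref{in} with $\gamma=\pi/4$. For any real $b$,
\[
\rho^ng_{h,n}=\frac1{2\pi i}\int_{-b-i\pi}^{-b+i\pi}g_h(\rho e^{-t})e^{nt}\,dt.
\]
Fix $b\in(0,t_0/10)$ so small that Lemma~\ref{away} applies for $\Re t=-b$ and $t_0/2\le|\Im t|\le\pi$. These two pieces contribute $O(e^{-cn-ch})$.

Replace the middle piece by the two segments joining $-h^{-2}$ to $-b\pm it_0/2$. They lie in $\mathcal D_h$, because each of their points has $|t|\le12h^{-2}$ or $|\arg t|\le3\pi/4$. At distance $\xi$ from the vertex, $\Re t\le-h^{-2}-c\xi$ and $|t|\ge\xi$. By \eqref{gh}, replacing $g_h$ by $\hat g_h$ costs at most
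\begin{equation}\label{err}
Ch^{-3}e^{-n/h^2}\int_0^\infty e^{-cn\xi-ch\sqrt\xi}\,d\xi\le Ch^{-3}e^{-n/h^2}\min(n^{-1},h^{-2}).
\end{equation}
This is $O(n^{-5/2}(1+h/\sqrt n)^{-5})$.

Extending the two segments to infinite rays costs $O(e^{-cn-ch})$. The poles of $\hat g_h$ are real and lie to the left of the vertex. We may therefore move the contour to the line $\Re t=1/n$. On this line, with $x^*=\lambda(h+\log h)/\sqrt n$,
\[
\hat g_h(t)=2\lambda^2t\sum_{k\ge1}ke^{-kx^*\sqrt{nt}}.
\]
The inverse Laplace transform of $te^{-a\sqrt t}$ at $n$ is
\[
\frac a{2\sqrt\pi}\,n^{-5/2}\Bigl(\frac{a^2}{4n}-\frac32\Bigr)e^{-a^2/(4n)}.
\]
Termwise integration shows that the integral equals $\lambda^2\vartheta(x^*)/(2\sqrt\pi n^2)$. Dividing by $\rho^nY_n$ gives the first assertion of Theorem~\ref{rate}, with $h+\log h$ in place of $h+\frac12\log n$.

For $h\le n^{1/4}$, both versions of the theta term are negligible. For larger $h$, the two arguments of $\vartheta$ are each equivalent to $x$, and they differ by $O((1+|\log x|)/\sqrt n)$. Since $\vartheta'$ decays rapidly at $0$ and at $\infty$, the difference is absorbed by the error term. This proves the first assertion, and (iv) follows.

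Summing over heights and comparing the sum with an integral gives, uniformly in $x>0$,
\[
\Prob\Bigl(H_n\ge\frac{x\sqrt n}\lambda\Bigr)=\Theta\Bigl(x+\frac{\lambda\log n}{2\sqrt n}\Bigr)+O(n^{-1/2}).
\]
Taylor's formula gives the stated distance. Summing with the weight $h+\frac12\log n$ gives
\[
\mathbb E[H_n]+\tfrac12\log n=\frac{\sqrt n}\lambda\int_0^\infty x\vartheta(x)\,dx+O(1)=\frac2\lambda\sqrt{\pi n}+O(1).
\]
This completes the proof of Theorem~\ref{rate}. \qed

\subsection{Large heights: case (v)}

\begin{lemma}\label{Gamma}
The functions $\Gamma_j=g_j/y^{j+1}$ converge uniformly on compact subsets of $\{|z|\le\rho\}\setminus\{\rho\}$. Their limit $\Gamma$ is positive on $[0,\rho)$, and $\Gamma_j(0)=1$. If $z\to\rho$ within the disc and $j|\delta|\to\infty$, then $\Gamma_j\sim\Gamma\sim2\delta^2$.
\end{lemma}

\begin{proof}
For $|z|\le\rho$, we have $y(|z|^2)\le|z|(1-2\rho)/\rho\le0.49|z|$. Since $y(2-y)=2z+y(z^2)$, it follows that $|y|\ge|z|/2$. A tree of height $j$ is determined by the $j$ subtrees hanging from a longest branch. So $g_j(r)\le ry(r)^j$ for $0\le r\le\rho$. Now \eqref{rec} gives
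\begin{equation}\label{Grec}
\Gamma_{j+1}=\Gamma_j\Bigl(1-\frac{e_j+e_{j-1}}{2y}\Bigr)+\frac{g_j(z^2)}{2y^{j+2}},
\end{equation}
and the last term has modulus at most $2(0.98)^j$. By Lemma~\ref{away} and the maximum principle for $e_j/z$, the ratios $e_j/y$ decay geometrically on the compact sets considered. This proves convergence. On $[0,\rho)$, the factors in \eqref{Grec} are positive and the last term is nonnegative, so $\Gamma>0$. Exactly one tree has height $j$ and size $j+1$, so $\Gamma_j(0)=1$.

Now let $z\to\rho$ with $\Re t\ge0$. Fix a large $M$, and put $J=\lceil M/|\delta|\rceil$. By \eqref{gh} and $y^{J+1}\sim e^{-\delta J}$,
\[
\Gamma_J\sim2\delta^2(1-e^{-\delta J})^{-2}.
\]
For $j\ge J-1$, Proposition~\ref{in} gives
\[
e_j=\frac{2\delta}{e^{\delta T_j}-1}=O\bigl(|\delta|e^{-cj|\delta|}\bigr).
\]
These terms sum to $O(e^{-cM})$. Hence \eqref{Grec} gives $\Gamma_j=2\delta^2(1+O(e^{-cM})+o(1))$ uniformly for $j\ge J$. Let $M\to\infty$.
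\end{proof}

We have $g_{h,n}=[z^d]\,\Gamma_h(z)(y/z)^{h+1}$, and $y/z=1+z+O(z^2)$. For bounded $d$, this gives $g_{h,n}\sim h^d/d!$.

Let $d\to\infty$, and apply Cauchy's formula on the saddle point circle $z=re^{i\theta}$. There are three subcases.

If $r$ has a limit in $(0,\rho)$, then $\Gamma_h\to\Gamma$ uniformly near the circle. Since $y$ is aperiodic, the usual saddle point estimate for large powers applies \cite[Theorem~VIII.8]{FS}.

If $r\to0$, then $hr\sim d$. The function $\log(y/z)=z+O(z^2)$ has real coefficients, so $|y(z)/y(r)|^{h+1}\le e^{-cd\theta^2}$ on the whole circle. The phase has second derivative asymptotic to $-d$ and third derivative $O(d)$, and $\Gamma_h\to1$ uniformly on the circle. Laplace's method gives the stated formula.

Finally, let $r=\rho e^{-t_1}\to\rho$. Then $t_1\sim(\lambda h/2n)^2$, and $N=\lambda(h+1)\sqrt{t_1}\sim x^2/2\to\infty$. Put $t=t_1(1+iv)$. For $|t|\le t_0$,
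\[
(h+1)\log y=-N\ell(v),\qquad \ell(v)=\sqrt{1+iv}\,\bigl(1+O(\sqrt{|t|})\bigr).
\]
The functions $\ell$ converge to $\sqrt{1+iv}$ locally uniformly in $|\Im v|<1$, and $\ell'(0)$ is purely imaginary. So, if $t_0$ is small, for real $v$ with $|t|\le t_0$ we have
\[
\Re\bigl(\ell(v)-\ell(0)\bigr)\ge c\min(v^2,\sqrt{|v|}).
\]
By Lemma~\ref{Gamma}, the ratio $\Gamma_h(z)/\Gamma(r)$ is $O(1+|v|)$, and it tends to $1$ when $v\to0$. Laplace's method on the scale $v\asymp N^{-1/2}$ gives the stated formula for this arc.

On the rest of the circle, $|y|\le1-c$ and $\Gamma_h$ is bounded. That part is negligible, since $y(r)\to1$ and $t_1\ge h^{-2}$. This completes the proof of Theorem~\ref{whole}. \qed

\subsection{Proof of the corollaries}
By Lemma~\ref{psi}, $R(s)=1+s\log(1/s)+O(s)$. With (iii) and (iv), this proves Corollary~\ref{zone} for $h=O(\sqrt n)$.

Now let $x\to\infty$ with $h=O(n^{2/3})$, and write $y(r)=e^{-b}$ in (v). By \eqref{otter}, $\lambda^2t=b^2-b^3+O(b^4)$. The exponent $nt-(h+1)b$ is stationary at $b\sim\lambda^2h/(2n)$, where it equals
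\[
-\frac{x^2}4-\frac{\lambda^4h^3}{8n^2}+o(1).
\]
Also $\Gamma(r)\sim2b^2$ and $\sigma(r)^2\sim\lambda^4/(4b^3)$. Hence
\[
\Prob(H_n=h)\sim\frac\lambda{\sqrt n}\cdot\frac{x^3}2\exp\Bigl(-\frac{x^2}4-\frac{\lambda^4h^3}{8n^2}\Bigr).
\]
Comparing with \eqref{tails} proves the rest of Corollary~\ref{zone}.

For Corollary~\ref{small}, the case $n=O(h^3)$ follows from (iii) and \eqref{tails}. If $n/h^3\to\infty$, we are at the direct end of Section~\ref{s:gauss}, because $n/2^h\to0$. There $n\asymp k^32^{h-k}$, so $k\sim h-\log_2n$. By (ii),
\[
\log\Prob(H_n=h)=-n\log(r/\rho)+O(n/k^3+\log n),
\]
and $\log(r/\rho)\sim4\pi^2/(\lambda k)^2$. Since $k\le h=o(n^{1/3})$, the first term dominates. \qed

\section{\bf Conclusion}

The theta law describes the height from $n^{1/3}$ to $n^{2/3}$, and no further. The logarithm in the Fatou coordinate \eqref{Psi} has two visible effects. It produces the term $s\log(1/s)$ in $R$, which is the first departure from the theta law at small heights. Its counterpart at the entrance produces the shift $\frac12\log n$, which fixes the rate of convergence.

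Symmetries act differently in the two windows. At $h\asymp n^{1/3}$, they affect only the constants $\rho$, $\lambda$ and $\kappa$. For nearly complete trees they enter at leading order, and they are responsible for the Euler numbers. The transition function $\psi$ is nevertheless the same.

We have not treated the diameter of unrooted trees. Its generating functions are expressed in~\cite{BF} through $g_h$ and $y_h$, so the estimates above are a natural starting point for that question.

\begin{thebibliography}{99}

\bibitem{ACMU} L. Addario-Berry, B. Corsini, N. Maitra and M. \"Unel, On exponentially height-penalized random trees, arXiv:2512.17747, 2025.

\bibitem{BGN} O. Bodini, A. Genitrini and K. Nurligareev, The distribution of the deepest leaves in binary trees, arXiv:2605.12821, 2026.

\bibitem{BF} N. Broutin and P. Flajolet, The distribution of height and diameter in random non-plane binary trees, arXiv:1009.1515, 2010.

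\bibitem{DG} M. Drmota and B. Gittenberger, The shape of unlabeled rooted random trees, arXiv:1003.1322, 2010.

\bibitem{DS} A. Dudko and D. Sauzin, The resurgent character of the Fatou coordinates of a simple parabolic germ, arXiv:1307.8093, 2013.

\bibitem{FGOR} P. Flajolet, Z. Gao, A. Odlyzko and B. Richmond, The distribution of heights of binary trees and other simple trees, \emph{Combin. Probab. Comput.} 2 (1993), 145--156.

\bibitem{FO82} P. Flajolet and A. Odlyzko, The average height of binary trees and other simple trees, \emph{J. Comput. System Sci.} 25 (1982), 171--213.

\bibitem{FO84} P. Flajolet and A. Odlyzko, Limit distributions for coefficients of iterates of polynomials with applications to combinatorial enumerations, \emph{Math. Proc. Cambridge Philos. Soc.} 96 (1984), 237--253.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

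\bibitem{HM} B. Haas and G. Miermont, Scaling limits of Markov branching trees, with applications to Galton--Watson and random unordered trees, arXiv:1003.3632, 2010.

\bibitem{MM} J.-F. Marckert and G. Miermont, The CRT is the scaling limit of unordered binary trees, \emph{Random Structures Algorithms} 38 (2011), 467--501.

\bibitem{Ot} R. Otter, The number of trees, \emph{Ann. of Math.} 49 (1948), 583--599.

\bibitem{PS} K. Panagiotou and B. Stufler, Scaling limits of random P\'olya trees, arXiv:1502.07180, 2015.

\bibitem{Sh} M. Shishikura, Bifurcation of parabolic fixed points, in \emph{The Mandelbrot Set, Theme and Variations}, Cambridge University Press, 2000, 325--363.

\end{thebibliography}

\end{document}
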